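\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\head}[1]{\par\smallskip\noindent\hspace*{15pt}{\bf #1}}

\title{Syntactic Complexity of Locally Testable Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically the syntactic complexity of locally testable languages, a problem raised by Brzozowski and Liu in 2012.
We prove that the largest syntactic semigroup of a locally testable language with $n$ left quotients has $(\eu\ln n+O(\ln\ln n))\,(n-1)!$ elements.
The same formula holds for the wider class of locally threshold testable languages.
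For strictly locally testable languages the answer is $(\ln n+O(\ln\ln n))\,(n-1)!$.

\medskip
\noindent{\bf Keywords:} local automaton, locally testable, regular language, syntactic complexity, transition semigroup, upper bound
\end{abstract}

\section{Introduction}

Let $L$ be a regular language with $n$ left quotients, so that its minimal deterministic finite automaton (DFA) has $n$ states.
The transformations of these states induced by non-empty words form a copy of the syntactic semigroup of $L$, and their number $\sigma(L)$ is the \emph{syntactic complexity} of $L$.
For a class of languages, the same term denotes the largest value of $\sigma(L)$ in the class for a given $n$.

A language is \emph{locally threshold testable} if there are $k,h\ge1$ such that membership of a word of length at least $k$ depends only on its prefix and suffix of length $k$ and on the number of occurrences of each factor of length $k$, counted up to $h$.
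It is \emph{locally testable} if one can take $h=1$.
It is \emph{strictly locally testable} if, for some $k$, a word of length at least $k$ is accepted exactly when its prefix, its suffix, and all its factors of length $k$ belong to three prescribed sets.
These are among the basic classes of star-free languages~\cite{BePi91,BrSi73,McN74,McPa71}.
In particular, the locally threshold testable languages are those definable in first-order logic with successor~\cite{Tho82}.

The syntactic complexity is $(n-1)!$ for finite and for reverse definite languages~\cite{BrLiu12}, and $n!$ for $\mathcal R$-trivial languages~\cite{BrLi14}; star-free languages can exceed $n!$~\cite{BrSz14}.
Brzozowski and Liu~\cite{BrLiu12} posed the problem for locally testable languages, and Iv\'an and Nagy-Gy\"orgy~\cite{IvNG16} list it as open together with the threshold case.
To our knowledge, the best published bounds for these two classes are inherited from other classes: the lower bound $\lfloor\eu\,(n-1)!\rfloor$ of~\cite{BrLiu12}, and the upper bound $(n+1)^{n-1}$ valid for all star-free languages~\cite{BrLi11}.
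They differ by an exponential factor.
We prove that both classes have syntactic complexity asymptotic to $\eu\,(n-1)!\ln n$, and that strictly locally testable languages have syntactic complexity asymptotic to $(n-1)!\ln n$.

The proof builds on the method of injective functions, as used by Brzozowski and Szyku{\l}a for suffix-free languages~\cite{BrSz18}; see also~\cite{SzWi16}.
They encode the elements of an unknown semigroup in a semigroup of known size by rerouting some transitions, for instance by reversing a path.
Decoding is possible because of a restriction on pairs of states: a colliding pair cannot be focused.
Here the corresponding restriction concerns pairs of states fixed by a common word, and we use the method twice.
In Section~\ref{sec:local} we find an order of the states in which few transitions go upwards, and show that forgetting their direction is at most two-to-one.
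In Section~\ref{sec:ltt} an injection reduces the general case to that of Section~\ref{sec:local}.

\section{Preliminaries}

\subsection{Languages, automata and transformations}

All DFAs are complete, with state set $Q=\{0,\dots,n-1\}$, and the size of the alphabet is unrestricted.
A state is \emph{empty} if no word is accepted from it.
Transformations act on the right, and $t|_Y$ is the restriction of $t$ to $Y$.
For a set $F$ of transformations we put $xF=\{xt\mid t\in F\}$.
We say that $t$ \emph{preserves} $Y$ if $Yt\subseteq Y$.

Let $S$ be a semigroup of transformations of $Q$; its \emph{degree} is $n$, and $S^1$ is $S$ with the identity added.
We write $p\succeq q$ if $q\in pS^1$.
The classes of mutually reachable states are the \emph{components} of $S$.
A pair of distinct states is \emph{recurrent} if some element of $S$ fixes both of them.

Cycles in digraphs are directed, and loops count as cycles.
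A map $t$ from a subset of $Q$ to $Q$ is \emph{decreasing} if $xt<x$ for all $x\ne0$ in its domain, and $0t=0$ if $0$ is in its domain.
We write $\rise Nk=N(N+1)\cdots(N+k-1)$; this is the number of decreasing maps on $\{N,\dots,N+k-1\}$.
The letter $\eu$ denotes the base of natural logarithms.
All implied constants are absolute, and ``large'' means larger than an absolute constant.

\begin{remark}\label{rem:basic}
(1) Let $C$ and $Y$ be disjoint sets with $k$ and $N$ elements, and fix an acyclic digraph on $C$.
Sorting $C$ topologically shows that at most $\rise Nk$ maps $C\to C\cup Y$ take all their transitions inside $C$ from this digraph.

(2) Suppose that distinct states $x,y$ lie in the image of a product of $n^2$ elements of $S$.
When we follow two preimages along the product, some ordered pair repeats.
Hence an element of $S^1$ maps a recurrent pair onto $\{x,y\}$.
\end{remark}

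\subsection{Locally testable languages}

A finite semigroup $S$ is \emph{aperiodic} if each $t\in S$ satisfies $t^{j+1}=t^j$ for some $j$.
We use two classical characterizations of a regular language in terms of its syntactic semigroup $S$.
The language is locally testable if and only if $fSf$ is commutative and idempotent for every idempotent $f\in S$~\cite{BrSi73,McN74}.
It is locally threshold testable if and only if $S$ is aperiodic and $fxf'yfzf'=fzf'yfxf'$ for all $x,y,z\in S$ and all idempotents $f,f'\in S$~\cite{BePi91,ThWe85}.

Call a transformation semigroup \emph{admissible} if it is aperiodic and $fSf$ is commutative for every idempotent $f$.
Taking $f'=y=f$ above shows that the minimal DFA of a locally threshold testable language has an admissible transition semigroup.
Admissibility passes to subsemigroups and homomorphic images, and hence to restrictions to preserved sets.

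Conditions like the following occur in the algorithms of~\cite{KMM91,Tra21}.

\begin{lemma}\label{lem:pairs}
Let $S$ be admissible, let $\{p,q\}$ be recurrent with $p\succeq q$, and let $w\in S^1$. Then
\begin{enumerate}
\item $p$ and $q$ lie in different components.
\item If $qw\succeq q$, then $pw\succeq q$.
\item If $pw\succeq p$, then $qw\succeq q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some idempotent $f$ fixes $p$ and $q$, and some $x\in fSf$ has $px=q$.

(1) Otherwise $qy=p$ for some $y\in fSf$. Choose $j$ with $x^{j+1}=x^j$.
Then $p=p(xy)^j=px^jy^j$, and so $q=px=px^{j+1}y^j=p$, a contradiction.

(2) Let $qwv=q$ and $y=fwvf$. Then $pwvfx=pyx=pxy=q$.

(3) Let $pwv=p$ and $y=fwvf$. Then $qwvf=pxy=pyx=q$.
\qed
\end{proof}

Call $S$ \emph{local} if all its elements fix $0$ and every recurrent pair contains $0$.
The next lemma is essentially the characterization of de Luca and Restivo~\cite{dLRe80}.

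\begin{lemma}\label{lem:slt}
In the minimal DFA of a strictly locally testable language, no two non-empty states form a recurrent pair.
Conversely, a DFA with a local transition semigroup and with $0$ non-final accepts a strictly locally testable language.
\end{lemma}
\begin{proof}
Suppose that a non-empty word $w$ fixes non-empty states $p$ and $q$, reached by words $u$ and $u'$.
Passing to a power, assume that $|w|\ge k$, with $k$ as in the definition.
If $uwv$ and $u'wv'$ are accepted, then so are $uwv'$ and $u'wv$.
Thus $p$ and $q$ accept the same words, and $p=q$.

For the converse, by Remark~\ref{rem:basic}(2) the image of a word of length $n^2$ has at most one non-zero state.
Take $k=n^2+1$.
Allow the prefixes that do not send the initial state to $0$, the factors that do not send all states to $0$, and the suffixes that send some state to a final state.
Accepted words pass these tests.
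If a word passes them, then by induction its run avoids $0$, since the current non-zero state is determined by the last $n^2$ letters; for the same reason the run ends in a final state.
\qed
\end{proof}

\subsection{Locally testable semigroups}

Let $\bB(k)$ be the set of transformations $t$ of $\{0,\dots,k-1\}$ for which there is a state $j$ such that $xt=j$ for $x\le j$ and $xt<x$ for $x>j$.
It is shown in~\cite{BrLiu12}, with the order of states reversed, that $\bB(k)$ is a semigroup with $\sum_{j<k}(k-1)!/j!$ elements, all of whose idempotents are constant.
Our witness places a chain of states above $\bB(k)$ and allows one more fixed point.

\begin{definition}[Locally Testable Witness]\label{def:wit}
For $1\le k<n$, let $\bW(n,k)$ consist of the transformations $t$ of $Q$ whose restriction to $\{0,\dots,k-1\}$ is in $\bB(k)$, and which satisfy $xt\le x$ for all $x\ge k$, with equality for at most one such $x$.
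The DFA $\cW_{n,k}$ has one letter for each element of $\bW(n,k)$, initial state $n-1$, and final states $1,\dots,n-1$.
\end{definition}

\begin{proposition}\label{prop:wit}
The DFA $\cW_{n,k}$ is minimal. Its language is locally testable, is strictly locally testable if $k=1$, and has syntactic complexity
\[
(n-1)!\,\Bigl(\sum_{j=0}^{k-1}\frac1{j!}\Bigr)\Bigl(1+\sum_{x=k}^{n-1}\frac1x\Bigr).
\]
This is at least $(n-1)!\ln n$ for $k=1$, and at least $(\eu\ln n-O(\ln\ln n))(n-1)!$ for $k=\lceil\ln n\rceil$.
\end{proposition}
\begin{proof}
A product fixes a state $x\ge k$ only if each factor does, so $S=\bW(n,k)$ is a semigroup.
The formula follows by choosing first the fixed point $x\ge k$, if there is one.
Powers of the letter $x\mapsto\max(x-1,0)$ reach and distinguish all states.

The image of an idempotent $f$ consists of one state $q<k$ and at most one state $p\ge k$.
An element of $fSf$ is determined by its action on this image, where it fixes $q$ and sends $p$ to $p$ or $q$.
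Hence $fSf$ is commutative and idempotent.
For $k=1$ the semigroup is local, and Lemma~\ref{lem:slt} applies.
The estimates follow from $\sum_{x=k}^{n-1}1/x\ge\ln(n/k)$ and $\sum_{j<k}1/j!\ge\eu-2/k!$.
\qed
\end{proof}

We shall need an auxiliary estimate for the lowest component of an automaton.

\begin{lemma}\label{lem:bottom}
If $S$ has degree $n$ and no recurrent pair, then $|S|\le\eu\,(n-1)!$.
\end{lemma}
\begin{proof}
Put $\phi(m)=|\bB(m)|$, so that $\phi(1)=1$ and $\phi(m+1)=m\phi(m)+1$.
We prove $|S|\le\phi(n)$ by induction; let $n\ge2$.
Let $G_j$ be the graph joining two distinct states if both lie in the image of one product of $j$ elements.
Each $t\in S$ maps a path of $G_j$ from $x$ to $y$ onto a connected set of $G_{j+1}$ containing $xt$ and $yt$.
So if $G_1$ were connected, all $G_j$ would be.
But $G_{n^2}$ has no edges by Remark~\ref{rem:basic}(2).
Hence $Q$ splits into two parts, of sizes $a\ge b\ge1$, such that the image of each $t\in S$ lies in one part.
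Applying induction to the restrictions to that part gives $|S|\le\phi(a)a^b+\phi(b)b^a$.

For $b=1$ this equals $\phi(n)$.
For $(a,b)=(2,2)$ and $(3,2)$ it is $16$ and $61$, while $\phi(4)=16$ and $\phi(5)=65$.
In all other cases $\phi(b)b^a\le\binom b2\phi(a)a^{b-1}$: this holds for $(4,2)$ and for $a=b\ge3$, and it persists when $a$ increases.
Then $|S|\le\phi(a)\bigl(a^b+\binom b2a^{b-1}\bigr)\le\phi(a)\rise ab\le\phi(n)$.
\qed
\end{proof}

\section{Upper bound for strictly locally testable languages}\label{sec:local}

In this section $S$ is a local semigroup of degree $n$, and $S^\circ$ is the set of its elements that fix only $0$.
Let $\ell(n)$ and $\ell_0(n)$ be the largest possible values of $|S|/(n-1)!$ and $|S^\circ|/(n-1)!$.
The decreasing transformations show that both are at least $1$.
We use the parameters
\[
g=\lceil5\ln n\rceil,\qquad K=\ln^5n,\qquad \lambda=\lceil n^{0.9}\rceil,\qquad M=\lceil n^{0.99}\rceil .
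\]

An \emph{arrow} is an ordered pair $\alpha=(x,y)$ of non-zero states, possibly equal.
Its \emph{tail} is $x$, its \emph{reverse} is $\bar\alpha=(y,x)$, and its \emph{length} is $|x-y|$.
A transformation $t$ \emph{uses} $\alpha$ if $xt=y$, and a set of transformations uses $\alpha$ if one of its members does.
Two arrows are \emph{compatible} if some element of $S$ uses both.
With respect to a linear order of the non-zero states, $\alpha$ is \emph{descending} if $y$ is smaller than $x$, and \emph{ascending} if $y$ is larger.

The following lemma takes the place of the rule about colliding and focused pairs in~\cite{BrSz18}.
The obstruction in its first part is also used in~\cite{IvNG16}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item If distinct arrows $\alpha,\beta$ are compatible, then $\bar\alpha,\bar\beta$ are not. In particular, no element of $S$ exchanges two non-zero states.
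\item Given two vertex-disjoint cycles of arrows, some arrow of the first is incompatible with some arrow of the second.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $s$ uses $\alpha,\beta$ and $t$ uses $\bar\alpha,\bar\beta$, then $st$ fixes the tails of $\alpha$ and $\beta$, which are distinct.

(2) Otherwise we can move along both cycles simultaneously, one element of $S$ at a time. After a number of steps divisible by both lengths, two non-zero states are fixed.
\qed
\end{proof}

All non-zero states may lie in one component, so reachability does not provide an order of the states.
The next three lemmas extract an order from the size of $S$.
The first is in the spirit of the theorems that dense digraphs without short cycles are nearly acyclic~\cite{CSS08,FKS10}.

\begin{lemma}\label{lem:girth}
Let $n$ be large, and let $G$ be a digraph with $m<n$ vertices, out-degrees $d_v$, and no cycle of length at most $g$.
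Then the vertices can be linearly ordered so that
\[
\prod_v(1+d_v)\le m!\,\exp\bigl(-\nu/(2n)\bigr),
\]
where $\nu$ is the number of descending pairs that are not arcs of $G$.
\end{lemma}
\begin{proof}
Put $\mu_v=\ln(m/(1+d_v))\ge0$. It suffices to find a vertex $v$ with
\begin{equation}\label{eq:top}
\sum_{u\to v}\frac1{d_u}\le\frac{\mu_v}2 .
\end{equation}
Indeed, deleting such a vertex divides the product by
\[
(1+d_v)\prod_{u\to v}\Bigl(1+\frac1{d_u}\Bigr)\le m\sqrt{\frac{1+d_v}m}\le m\exp\Bigl(-\frac{m-1-d_v}{2n}\Bigr),
\]
and we can make $v$ the largest vertex and use induction on $m$.

Suppose that (\ref{eq:top}) fails for all $v$.
Then every vertex has an in-neighbour, so all $d_v\le m-2$.
Let $v_0$ have maximal out-degree, let $V$ be the set of vertices that are not out-neighbours of $v_0$, and let $z=|V|\ge2$.
For all $v$ we have $1/m\le z/(2m)\le(m-1-d_v)/m\le\mu_v\le m$.
Put $k=g-1$ and
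\[
W=\sum\ \prod_{i=1}^k\frac1{d_{v_i}\mu_{v_i}},
\]
where the sum is over all walks $v_k\to\dots\to v_1\to v_0$.
With $\mu_{v_{i-1}}$ in place of $\mu_{v_i}$ the sum would exceed $2^{-k}$, by the failure of (\ref{eq:top}).
Since $\mu_{v_0}/\mu_{v_k}\ge m^{-2}$, we get $W\ge2^{-k}m^{-2}$.

Now we bound $W$ from above.
As there are no cycles of length at most $g$, each of these walks has distinct vertices and lies in $V$.
It is also determined by its vertex set, because this set induces an acyclic digraph.
Let $A=32\eu^8$. For $d_u\ge1$ we have
\[
\frac1{d_u\mu_u}\le\frac18\Bigl(\frac1{d_u}+\frac Az\Bigr).
\]
This is clear if $\mu_u\ge8$; otherwise use $d_u\ge m\eu^{-8}/2$ and $\mu_u\ge z/(2m)$.

Substitute this bound and expand the products.
Apart from the factor $8^{-k}$, a term is a walk in which some $h$ arcs are cut and have weight $A/z$, while every other arc, with tail $u$, has weight $1/d_u$.
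The term is determined by the unordered set of its $h+1$ disjoint pieces.
With the weights $1/d_u$, the walks of a given length from a given vertex have total weight at most $1$.
So the sequences of $h+1$ walks that start in $V$ and have $k-h$ arcs altogether have total weight at most $\binom khz^{h+1}$.
Every term gives $(h+1)!$ such sequences. Therefore
\[
W\le8^{-k}\sum_{h}\Bigl(\frac Az\Bigr)^h\binom kh\frac{z^{h+1}}{(h+1)!}\le4^{-k}m\,\eu^A .
\]
Thus $2^{g-1}\le n^3\eu^A$, which is false for large $n$ since $5\ln2>3$.
\qed
\end{proof}

The selection procedure in the next proof is modelled on the graph container argument of Kleitman and Winston~\cite{KlWi82}.

\begin{lemma}\label{lem:order}
Let $n$ be large, and let $F\subseteq S$ with $|F|\ge(n-1)!/n^3$.
There are a non-empty $F'\subseteq F$ and a linear order of the non-zero states with the following properties:
\begin{description}
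\item[(a)] $|F'|\ge\eu^{-K}\prod_x|xF'|$.
\item[(b)] $F'$ uses all but at most $Kn$ descending arrows.
\item[(c)] Each arrow used by $F'$ is compatible with all but at most $Kn$ descending arrows.
\end{description}
\end{lemma}
\begin{proof}
Call a cycle \emph{short} if its length is at most $g$.
Start with $F'=F$ and $P=\emptyset$, and repeat the following round.

Let $z$ be the size of $F'$ at the start of the round.
As long as some arrow is used by at least one but fewer than $z/(2n^2)$ members of $F'$, delete these members.
This deletes fewer than $z/2$ members in total.
Let $G$ be the digraph on the non-zero states formed by the arrows used by $F'$ with tails outside $P$.
If $G$ has no short cycle, stop.
Otherwise take a short cycle $\gamma$.
By Lemma~\ref{lem:comp}(2), every short cycle meets $\gamma$ or contains an arrow incompatible with an arrow of $\gamma$.
So $\gamma$ has an arrow $\alpha=(x,y)$ such that at least a fraction $1/g$ of the short cycles pass through $x$ or contain an arrow incompatible with $\alpha$.
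Keep only the members of $F'$ that use $\alpha$, and add $x$ to $P$.
This destroys all those cycles and creates no new ones.

There are at most $n^g$ short cycles initially, so there are $O(g^2\ln n)=O(\ln^3n)$ rounds.
Each round divides $|F'|$ by at most $2n^2$.
At the end, therefore, $|F'|\ge\eu^{-K/3}(n-1)!$, and every arrow used by $F'$ is used by at least $\eu^{-K/3}(n-1)!$ of its members.
All members of $F'$ agree on $P$, so Lemma~\ref{lem:girth} applied to the final $G$ gives an order with
\[
\eu^{-K/3}(n-1)!\le|F'|\le\prod_x|xF'|\le(n-1)!\,\exp\bigl(-\nu/(2n)\bigr).
\]
This yields (a), and also $\nu\le2Kn/3$, which implies (b).
If an arrow used by $F'$ is incompatible with $j$ arrows used by $F'$, then at most $\eu^{-j/n}\prod_x|xF'|$ members of $F'$ use it.
Hence $j\le Kn/3$, and (c) follows.
\qed
\end{proof}

\begin{lemma}\label{lem:almost}
Let $n$ be large, and let $X\subseteq S$ with $|X|\ge(n-1)!$.
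After a renumbering of the non-zero states, there are $X'\subseteq X$ and an integer $c$ with $M\le c<2M$ such that:
\begin{description}
\item[(a)] $|X'|\ge(1-O(n^{-0.07}))|X|$.
\item[(b)] $X'$ uses at most $44Kn$ ascending arrows, each of length at most $4\lambda$.
\item[(c)] Every $t\in X'$ preserves $\{0,\dots,c-1\}$.
\end{description}
\end{lemma}
\begin{proof}
Call an arrow \emph{heavy} if at least $(n-1)!/n^3$ members of $X$ use it.
Let $X_1$ consist of the members of $X$ that use only heavy arrows; then $|X\setminus X_1|\le(n-1)!/n$.
Apply Lemma~\ref{lem:order} to $X_1$ and number the states in the resulting order, which we call the \emph{first numbering}.
All but at most $Kn$ descending arrows are heavy.

\head{Step 1:} There are few heavy ascending arrows.\\
If $I$ is a set of arrows that descend in an order given by Lemma~\ref{lem:order}, then by parts (b) and (c) of that lemma at most $2Kn|I|$ ordered pairs from $I$ are incompatible.
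Take the order given by the lemma for any $F$, and let $I$ consist of the arrows that descend in the first numbering and ascend in this order.
For distinct $\alpha,\beta\in I$, either $\alpha,\beta$ or $\bar\alpha,\bar\beta$ are incompatible.
Hence $|I|(|I|-1)\le4Kn|I|$, and $|I|\le5Kn$.
Consequently,
\begin{quote}
$(*)$\quad for every $F$, parts (b) and (c) of Lemma~\ref{lem:order} hold in the first numbering, with $6Kn$ in place of $Kn$.
\end{quote}
Taking for $F$ the members of $X$ that use a given heavy arrow, we see that every heavy arrow is compatible with all but at most $6Kn$ descending arrows.

Let $J$ be the set of heavy ascending arrows.
For any $\alpha,\beta\in J$, either $\alpha,\bar\beta$ or $\beta,\bar\alpha$ are incompatible.
Thus $|J|^2/2\le6Kn|J|$, and $|J|\le12Kn$.

\head{Step 2:} Short heavy paths do not climb far.\\
Call a non-zero state \emph{exceptional} if more than $\lambda/2$ descending arrows incident with it are not heavy, and \emph{ordinary} otherwise.
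The number $r$ of exceptional states is at most $4Kn/\lambda$.
We claim that if a path of $k\le r+1$ heavy arrows leads from an ordinary state $x$ to an ordinary state $y$, then $y\le x+3\lambda$.

Suppose that $y>x+3\lambda$, and put $\lambda'=\lfloor\lambda/(k+1)\rfloor\le\lambda/2$.
Choose independently and uniformly at random
\begin{itemize}
\item a state $b\in(x,x+\lambda]$ such that $(b,x)$ is heavy,
\item a state $a\in(x+2\lambda,x+3\lambda]$ such that $(y,a)$ is heavy,
\item states $u_1>\dots>u_{k+1}$ from $k+1$ fixed disjoint intervals of size $\lambda'$ contained in $(x+\lambda,x+2\lambda]$.
\end{itemize}
Each choice has at least $\lambda'$ outcomes.
Extend the given path at both ends to a heavy walk $b=z_0,z_1,\dots,z_{k+2}=a$, and put $u_0=a$ and $u_{k+2}=b$.
For each $i$, the arrow $(u_i,u_{i+1})$ is descending and independent of $(z_i,z_{i+1})$.
By Step~1, these two arrows are incompatible with probability at most $6Kn/\lambda'^2$.
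Since $6(k+2)Kn/\lambda'^2=O(K^4n^{-1/2})$, for some outcome they are compatible for all $i$.
A product of $k+2$ elements of $S$ then exchanges $a$ and $b$, contrary to Lemma~\ref{lem:comp}(1).

\head{Step 3:} The exceptional states are moved.\\
For ordinary $x$ put $\rho(x)=x$.
For exceptional $x$, let $\rho(x)$ be the largest ordinary state reachable from $x$ by a heavy path whose other states are all exceptional, or $0$ if there is none.
Let $(x,y)$ be heavy.
If $x$ is exceptional, then $\rho(y)\le\rho(x)$.
If $x$ is ordinary, then $\rho(y)\le\rho(x)+3\lambda$ by Step~2.

Renumber the non-zero states in non-decreasing order of $\rho$, and use this numbering from now on.
The new number of $x$ differs from $\rho(x)$ by at most $r$.
So a heavy ascending arrow has length at most $3\lambda+2r\le4\lambda$, and at most $2r$ if its tail is exceptional.
The ordinary states keep their relative order, so there are at most $12Kn+8\lambda r\le44Kn$ heavy ascending arrows.
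Thus (b) holds for every $X'\subseteq X_1$.

\head{Step 4:} The number $c$ is chosen.\\
Let $\xi(t)$ be the number of ordinary states $x\ge M/2$ with $xt>x$, and let $F=\{t\in X_1\mid\xi(t)\ge n^{0.02}\}$.
Suppose that $|F|\ge(n-1)!/n^3$, and take $F'$ from Lemma~\ref{lem:order}.
An ordinary $x\ge M/2$ with $|xF'|<M/4$ is the tail of at least $M/5$ arrows that descend in the first numbering and are not used by $F'$.
By $(*)$ there are at most $30Kn/M$ such states.
Now form a random transformation $t$ by choosing each $xt$ independently and uniformly from $xF'$.
Then $\xi(t)$ is a sum of independent indicators, with mean
\[
\mu\le30Kn/M+44Kn/(M/4)=O(Kn^{0.01}).
\]
The expectation of $2^{\xi(t)}$ is at most $\eu^\mu$.
So $\xi(t)\ge n^{0.02}$ has probability at most $2^{-n^{0.02}}\eu^\mu<\eu^{-K}$, contrary to Lemma~\ref{lem:order}(a).
Hence $|F|<(n-1)!/n^3$.

Let $t\in X_1\setminus F$ and $M\le c<2M$.
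If $t$ does not preserve $\{0,\dots,c-1\}$, then $x<c\le xt$ for some $x\ge M-4\lambda\ge M/2$.
This happens for at most $4\lambda n^{0.02}+2r^2=O(n^{0.92})$ of the $M$ values of $c$.
By averaging, some $c$ works for all but a fraction $O(n^{-0.07})$ of $X_1\setminus F$.
The members for which it works form $X'$.
\qed
\end{proof}

\begin{theorem}[Local Semigroups]\label{thm:local}
We have $\ell(n)\le\ln n+O(\ln\ln n)$ and $\ell_0(n)=O(\ln\ln n)$.
\end{theorem}
\begin{proof}
Let $n$ be large, and let $X$ be either a largest $S$ or a largest $S^\circ$.
Take the numbering, $X'$ and $c$ from Lemma~\ref{lem:almost}, and put $Y=\{0,\dots,c-1\}$ and $U=Q\setminus Y$.

Let $E$ be the set of \emph{edges} $\{x,y\}\subseteq U$ such that $x<y$ and $X'$ uses $(x,y)$.
Give such an edge the weight $w(\{x,y\})=1/(y-8\lambda)$; the weight of a set of edges is the sum of their weights.
For $x\in U$, let $x^*$ be the number of states $y<x$ with $\{x,y\}\notin E$.
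Then $x^*\ge x-4\lambda$, so $w(\epsilon)\ge1/x^*$ for both ends $x$ of an edge $\epsilon$.
Put $\Pi=\prod_{x\in U}x^*$ and $Z=\Pi\eu^{w(E)}$.
If $y$ is the larger end of $j$ edges, then $y^*=y-j\le y\eu^{-j/y}$.
Since $1/(y-8\lambda)-1/y=O(\lambda/M^2)$ and $|E|\le44Kn$, we obtain
\begin{equation}\label{eq:Z}
(c-1)!\,Z\le(n-1)!\,\exp\bigl(O(Kn\lambda/M^2)\bigr)=(1+O(n^{-0.07}))(n-1)! .
\end{equation}

The \emph{base} of $t\in X'$ is $t|_Y$, and its \emph{trace} is the set $T$ of edges in $E$ of the form $\{x,xt\}$.
By Lemma~\ref{lem:comp}(1), $t$ uses each edge of $T$ in only one direction, and so defines an \emph{orientation} of $T$, in which different edges have different tails.
A state $x\in U$ that is neither such a tail nor fixed has at most $x^*$ possible images.
Hence, for a given base, trace $T$ and orientation, at most
\begin{equation}\label{eq:fibre}
\Pi\prod_{\epsilon\in T}w(\epsilon)
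\end{equation}
members of $X'$ have no fixed point in $U$.
The number of those that fix a given $p\in U$, and hence no other state of $U$, is at most (\ref{eq:fibre}) divided by $p^*$.
The sum of (\ref{eq:fibre}) over all $T\subseteq E$ is at most $Z$.

By Lemma~\ref{lem:comp}(1), two orientations that occur with the same trace differ on at most one edge.
So at most two orientations occur with any trace.
For each base and trace that occur together in a member of $X'$ with no fixed point in $U$, declare the orientation of one such member \emph{primary}.
There are three cases.

\head{Case 1:} $t$ fixes a state $p\in U$.\\
By Lemma~\ref{lem:comp}(2), the arrows inside $Y$ that are compatible with $(p,p)$ form an acyclic digraph.
So, for a given $p$, there are at most $(c-1)!$ bases.
By Lemma~\ref{lem:comp}(1), at most one direction of any edge is compatible with $(p,p)$, so the trace determines the orientation.
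The number of transformations in this case is at most
\[
(c-1)!\,Z\sum_{p\in U}\frac1{p-4\lambda}\le(c-1)!\,Z\,\bigl(\ln(n/c)+1\bigr).
\]
This case does not occur if $X=S^\circ$.

\head{Case 2:} $t$ has no fixed point in $U$, and its orientation is primary.\\
The bases lie in a local semigroup of degree $c$.
So this case has at most $\ell(c)(c-1)!\,Z$ transformations, and at most $\ell_0(c)(c-1)!\,Z$ if $X=S^\circ$.

\head{Case 3:} $t$ has no fixed point in $U$, and its orientation is not primary.\\
The orientation of $t$ differs from the primary one on a single edge $\epsilon$.
Every arrow used by the base is then compatible with both directions of $\epsilon$.
By Lemma~\ref{lem:comp}(2), the arrows inside $Y$ with this property form an acyclic digraph.
So, for a given $\epsilon$, there are at most $(c-1)!$ bases.

Say that $\epsilon$ \emph{admits} an edge $\eta$ if $\eta\ne\epsilon$ and some direction of $\eta$ is compatible with both directions of $\epsilon$.
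All the other edges of the trace of $t$ are admitted by $\epsilon$.
Let $\kappa(\epsilon)$ be the total weight of the edges that $\epsilon$ does not admit, including $\epsilon$ itself.
By (\ref{eq:fibre}), the number of transformations in this case is at most
\[
(c-1)!\,Z\sum_{\epsilon\in E}w(\epsilon)\eu^{-\kappa(\epsilon)} .
\]
Two edges cannot admit each other: if their directions $\alpha$ and $\beta$ witnessed this, then both $\alpha,\bar\beta$ and $\bar\alpha,\beta$ would be compatible.
For $E_z=\{\epsilon\mid\kappa(\epsilon)\le z\}$ it follows that
$w(E_z)^2\le2\sum_{\epsilon\in E_z}w(\epsilon)\kappa(\epsilon)\le2z\,w(E_z)$.
Thus $w(E_z)\le2z$, and
\[
\sum_{\epsilon\in E}w(\epsilon)\eu^{-\kappa(\epsilon)}=\int_0^\infty w(E_z)\eu^{-z}\,dz\le2 .
\]

Adding the three cases and using (\ref{eq:Z}) and Lemma~\ref{lem:almost}(a), we get, for some $c,c'<2M\le n^{0.995}$,
\begin{align*}
\ell(n)&\le(1+O(n^{-0.07}))\bigl(\ell(c)+\ln(n/c)+3\bigr),\\
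\ell_0(n)&\le(1+O(n^{-0.07}))\bigl(\ell_0(c')+2\bigr).
\end{align*}
Iterating either inequality leads to a bounded argument in $O(\ln\ln n)$ steps.
The argument at least halves in each step, so the factors $1+O(n^{-0.07})$ have a bounded product.
Hence $\ell_0(n)=O(\ln\ln n)$ and $\ell(n)=O(\ln n)$.
The first inequality now gives $\ell(n)-\ln n\le\ell(c)-\ln c+O(1)$, and iterating this proves the bound on $\ell(n)$.
\qed
\end{proof}

\begin{corollary}[Strictly Locally Testable Languages]
The class of strictly locally testable languages has syntactic complexity $(\ln n+O(\ln\ln n))(n-1)!$.
\end{corollary}
\begin{proof}
The lower bound is in Proposition~\ref{prop:wit}.
If the minimal DFA has an empty state, call it $0$; the transition semigroup is then local by Lemma~\ref{lem:slt}, and Theorem~\ref{thm:local} applies.
Otherwise there is no recurrent pair, and Lemma~\ref{lem:bottom} applies.
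\qed
\end{proof}

\section{Upper bound for locally threshold testable languages}\label{sec:ltt}

Let $S$ be an admissible semigroup of degree $n$.
We shall replace the action of its elements on some components by decreasing maps, in a way that can be decoded and that produces a local semigroup.

A \emph{source} of a union of components is a component not reachable from any other one in the union.
Starting from $Q$, repeatedly remove a source of smallest size, until only one component $D_0$ is left.
This gives sets $D_0\subset D_1\subset\dots\subset D_h=Q$ preserved by $S$.
Put $n_i=|D_i|$, and number the states so that $D_i=\{0,\dots,n_i-1\}$.
For $i\ge1$, the component $C_i=D_i\setminus D_{i-1}$ has one of three types:
\begin{description}
\item[Type A:] $D_i$ has at least two sources.
\item[Type B:] $C_i$ is the only source of $D_i$, and some recurrent pair has one state in $C_i$ and the other in $D_{i-1}\setminus D_0$.
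\item[Type C:] $C_i$ is the only source of $D_i$, and there is no such pair.
\end{description}
In Types B and C, every state of $D_i$ is reachable from every state of $C_i$.
For $t\in S$ put
\[
\Ext_i(t)=\{s|_{C_i}\mid s\in S,\ s|_{D_{i-1}}=t|_{D_{i-1}}\},\qquad
\theta_i(t)=|\Ext_i(t)|\big/\rise{(n_{i-1})}{|C_i|}.
\]
Thus $\theta_i(t)\le1$ means that $\Ext_i(t)$ can be injected into the set of decreasing maps on $C_i$.

To describe when this fails, define for $q\notin D_0$
\[
H(q)=\{p\in Q\mid\text{for all }w\in S^1,\ qw\succeq q\text{ implies }pw\succeq q\}.
\]
These sets have the following properties:
\begin{description}
\item[(a)] $q\in H(q)$, and $p\succeq q$ for all $p\in H(q)$ (take $w$ to be the identity). In particular, $H(q)$ is disjoint from $D_0$.
\item[(b)] If $t\in S$ fixes $q$, then $t$ preserves $H(q)$ (apply the definition to $tw$).
\item[(c)] If $q\in H(q')$ and $q'\in H(q)$, then $q$ and $q'$ lie in one component and $H(q)=H(q')$. Indeed, the conditions $qw\succeq q$ and $q'w\succeq q'$ are then equivalent.
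\end{description}
By Theorem~\ref{thm:local} there is a constant $A_0$ such that $\Lambda(m)=A_0\ln(2m)$ is at least $\ell(m)$ for all $m\ge1$.
A state $q\in D_i\setminus D_0$ is \emph{wide at level $i$} if $d=|D_i\setminus H(q)|$ satisfies
\begin{equation}\label{eq:wide}
d(d-1)\le n_i\log_2\Lambda(n_i).
\end{equation}

\begin{lemma}\label{lem:ext}
Let $t\in S$.
\begin{enumerate}
\item If $C_i$ has Type A, then $\theta_i(t)\le1$.
\item If $C_i$ has Type B, then $\theta_i(t)\le\Lambda(n_{i-1})$. If moreover $\theta_i(t)>1$, then $t$ fixes a state that is wide at level $i-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=n_{i-1}$ and $C=C_i$.

(1) Another source of $D_i$ has at least $|C|$ states, none of them reachable from $C$.
So each state of $C$ has at most $N$ possible images.

(2) Let $T$ be the set of elements of $S$ that agree with $t$ on $D_{i-1}$.
Consider the digraph on $C$ with the arcs $(x,xs)$, where $s\in T$ and $xs\in C$.
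Let $C'$ be the set of states that lie on its cycles or are reachable from them in this digraph, and let $k=|C'|$.
By Remark~\ref{rem:basic}(1), $T$ has at most $\rise{(N+k)}{|C|-k}$ restrictions to $C\setminus C'$.
Hence $\theta_i(t)\le\tau/\rise Nk$, where $\tau$ is the number of restrictions of $T$ to $C'$.
If $k=0$, then $\theta_i(t)\le1$; so assume that $k\ge1$.

Take a recurrent pair $\{p,q'\}$ with $p\in C$ and $q'\in D_{i-1}\setminus D_0$.
Some state $pw$, with $w\in S^1$, lies on a cycle, and so is fixed by a product $u$ of elements of $T$.
By Lemma~\ref{lem:pairs}(3), $q'wu^j$ lies in the component of $q'$ for all $j$.
On $D_{i-1}$ the transformation $u$ is a power of $t$.
By aperiodicity, $q=q'wu^j$ is therefore fixed by $t$ for some $j$, and $q\in D_{i-1}\setminus D_0$.

All elements of $T$ fix $q$.
So every state on a cycle forms a recurrent pair with $q$, and belongs to $H(q)$ by Lemma~\ref{lem:pairs}(2).
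By Property~(b), $C'\subseteq H(q)$, and $T$ maps $C'$ into $C'\cup Y$, where $Y=H(q)\cap D_{i-1}$.
Write $|Y|=N-d$; by Property~(a), $1\le d<N$. We claim that
\begin{equation}\label{eq:tau}
\tau\le(N-d+k)^k\qquad\text{and}\qquad\tau\le\Lambda(N+k)\,\rise{(N-d)}k .
\end{equation}
The first bound is clear.
For the second, identify $Y$ with $\{0,\dots,N-d-1\}$, and combine each of the $\tau$ restrictions with each of the $(N-d-1)!$ decreasing transformations of $Y$.
A product of these transformations of $Y\cup C'$ fixes only the least state of $Y$.
If it fixed two states of $C'$, then so would a product of elements of $T$, contrary to Lemma~\ref{lem:pairs}(1).
So they generate a local semigroup, and $\tau\,(N-d-1)!\le\ell(N-d+k)\,(N-d+k-1)!$. This proves~(\ref{eq:tau}).

Since $N\ge2$, we have $\Lambda(N+k)\le\Lambda(N)(1+k/N)$. Hence
\[
\theta_i(t)\le\Lambda(N+k)\prod_{j=1}^d\frac{N-j}{N+k-j}\le\Lambda(N)\Bigl(1+\frac kN\Bigr)^{1-d}\le\Lambda(N).
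\]
If $\theta_i(t)>1$, the first bound in (\ref{eq:tau}) forces $k>d$.
Then $\Lambda(N)>(1+d/N)^{d-1}\ge2^{d(d-1)/N}$, so $q$ is wide at level $i-1$.
\qed
\end{proof}

\begin{lemma}\label{lem:inj}
Let $F\subseteq S$ and $0\le a\le h$.
Suppose that $F$ has at most $\beta\,(n_a-1)!$ restrictions to $D_a$, and that $\theta_i(t)\le1$ for all $t\in F$ and all $C_i$ of Type~B with $i>a$.
Then
\[
|F|\le\beta\,\ell(n)\,(n-1)! .
\]
If no member of $F$ fixes a state in a component $C_i$ of Type~C with $i>a$, then $\ell(n)$ can be replaced by $\ell_0(n)$.
\end{lemma}
\begin{proof}
For each $C_i$ of Type A or B with $i>a$, and each set of the form $\Ext_i(t)$ with $t\in F$, fix an injection of this set into the decreasing maps on $C_i$.
This is possible by the hypothesis and Lemma~\ref{lem:ext}(1).
For $t\in F$ define $\varphi(t)\colon Q\setminus D_a\to Q$ as follows.
On a component of Type~C it agrees with $t$.
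On any other $C_i$ it is the image of $t|_{C_i}$ under the injection chosen for $\Ext_i(t)$.

The mapping $t\mapsto(t|_{D_a},\varphi(t))$ is injective.
Indeed, once $t|_{D_{i-1}}$ is known, so is $\Ext_i(t)$, and then $\varphi(t)$ determines $t|_{C_i}$.
Thus $|F|\le\beta\,(n_a-1)!\,|\varphi(F)|$.

Combine each member of $\varphi(F)$ with each decreasing transformation of $D_a$.
This gives $(n_a-1)!\,|\varphi(F)|$ transformations of $Q$, and it remains to show that they generate a local semigroup.
They fix $0$ and preserve every $D_i$.
So if a product of them fixes a state $x\ne0$, then $x\in C_i$ for some $i>a$, and $x$ stays in $C_i$ throughout the product.
This is impossible for decreasing maps, so $C_i$ has Type~C, and the corresponding product of members of $F$ also fixes $x$.
Two such states would form a recurrent pair of $S$.
They cannot lie in one component, by Lemma~\ref{lem:pairs}(1), or in different components, by the definition of Type~C.

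Under the additional hypothesis, each of the combined transformations fixes only $0$, which gives the last statement.
\qed
\end{proof}

\begin{theorem}[Locally Testable Languages]\label{thm:main}
The class of locally testable languages and the class of locally threshold testable languages both have syntactic complexity
\[
(\eu\ln n+O(\ln\ln n))\,(n-1)! .
\]
\end{theorem}
\begin{proof}
In view of Proposition~\ref{prop:wit}, it suffices to prove the upper bound for every admissible $S$.
Let $R(m)\ge1$ be the largest value of $|S'|/(j-1)!$ over all admissible semigroups $S'$ of degree $j\le m$.

Let $\cH$ be the family of the sets $H(q)$, where $q$ is wide at some level.
For $H\in\cH$, let $i(H)$ be the highest level at which a state $q$ with $H(q)=H$ is wide.
Let $q_H$ be such a state, and put $N_H=n_{i(H)}\ge2$.
We divide the elements $t\in S$ into two cases.

\head{Case 1:} $t$ fixes no state $q\notin D_0$ with $H(q)\in\cH$.\\
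By Lemma~\ref{lem:ext}(2), $\theta_i(t)\le1$ for all components of Type~B.
By Lemma~\ref{lem:pairs}(1), $D_0$ contains no recurrent pair, so by Lemma~\ref{lem:bottom} there are at most $\eu\,(n_0-1)!$ restrictions to $D_0$.
Lemma~\ref{lem:inj} with $a=0$ shows that this case has at most $\eu\,\ell(n)(n-1)!$ transformations.

\head{Case 2:} $t$ fixes a state $q\notin D_0$ with $H(q)\in\cH$.\\
Choose such a $q$ with $i(H(q))$ maximal, and assign $t$ to $H(q)$.
Let $F_H$ be the set of transformations assigned to $H$, and put $i=i(H)$, $N=N_H$ and $d=|D_i\setminus H|$.

We first count the restrictions of $F_H$ to $D_i$, assuming that $N$ is large.
By (\ref{eq:wide}), $d^2=O(N\ln\ln N)$.
By Property~(b), $F_H$ preserves $H\cap D_i$.
Its restrictions to this set lie in an admissible semigroup of degree $N-d<N$, so there are at most $R(N-1)(N-d-1)!$ of them.
The other $d$ states of $D_i$ include the preserved set $D_0$.
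They can be mapped in at most $n_0^{n_0}N^{d-n_0}\le N^{d-1}$ ways; this inequality is clear for $n_0\le2$, and otherwise it follows from $n_0\le d\le N^{2/3}$.
Moreover,
\[
(N-d-1)!\,N^d\le(N-1)!\,\exp\bigl(d^2/(N-d)\bigr)\le(N-1)!\,(\ln N)^{O(1)}.
\]
So $F_H$ has at most $R(N-1)N^{-1}(\ln N)^{O(1)}(N-1)!$ restrictions to $D_i$.

Let $a=i+1$ if $C_{i+1}$ exists and has Type~B, and let $a=i$ otherwise.
By Lemma~\ref{lem:ext}(2), $F_H$ has at most $\beta\,(n_a-1)!$ restrictions to $D_a$, where $\beta=A_1R(N-1)N^{-0.9}$ and $A_1$ is an absolute constant.
After increasing $A_1$, this also holds for the finitely many values of $N$ that are not large.

By Lemma~\ref{lem:ext}(2) and the maximality in the choice of $q$, we have $\theta_j(t)\le1$ for all $t\in F_H$ and all $C_j$ of Type~B with $j>a$.
By Property~(c), each $t\in F_H$ fixes a state in the component of $q_H$, which lies in $D_i\setminus D_0$.
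Hence $t$ fixes no state in a component $C_j$ of Type~C with $j>a$.
Lemma~\ref{lem:inj} now gives $|F_H|\le\beta\,\ell_0(n)(n-1)!$.

\smallskip
Together, the two cases yield
\begin{equation}\label{eq:final}
\frac{|S|}{(n-1)!}\le\eu\,\ell(n)+A_1\ell_0(n)\sum_{H\in\cH}R(N_H-1)\,N_H^{-0.9}.
\end{equation}
It remains to bound the sum by an absolute constant.

Let $H\ne H'$ with $i(H)\le i(H')$, so that $q_H\in D_{i(H')}$.
If $q_H\in H'$, then $q_H\succeq q_{H'}$, so $q_{H'}\in D_{i(H)}$, and $q_{H'}\notin H$ by Property~(c).
Thus in all cases
\[
q_H\in D_{i(H')}\setminus H'\qquad\text{or}\qquad q_{H'}\in D_{i(H)}\setminus H .
\]
Suppose that exactly $m$ sets $H$ have $N_H\le x$.
The states $q_H$ are distinct, and by (\ref{eq:wide}) each of these sets has $|D_{i(H)}\setminus H|=O(x^{0.6})$.
Hence $\binom m2\le m\cdot O(x^{0.6})$, and $m=O(x^{0.6})$.
Summing over the ranges $2^j\le N_H<2^{j+1}$, we get $\sum_HN_H^{-0.8}\le A_2$ for an absolute constant $A_2$.

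By Theorem~\ref{thm:local} there is an $m_0$ such that $\eu\,\ell(n)+A_1A_2\ell_0(n)\le n^{0.1}$ for all $n>m_0$.
Put $B=R(m_0)$. We claim that $R(n)\le Bn^{0.1}$ for all $n$.
This is clear for $n\le m_0$.
If $n>m_0$ and the claim holds below $n$, then the sum in (\ref{eq:final}) is at most $BA_2$, and so $|S|/(n-1)!\le Bn^{0.1}$ for every admissible $S$ of degree $n$.
The claim follows by induction.

The sum in (\ref{eq:final}) is therefore always at most $BA_2$, and Theorem~\ref{thm:local} gives
$|S|/(n-1)!\le\eu\,\ell(n)+O(\ell_0(n))\le\eu\ln n+O(\ln\ln n)$.
\qed
\end{proof}

\section{Conclusions}

Locally testable and locally threshold testable languages have syntactic complexity asymptotic to $\eu\,(n-1)!\ln n$, and for strictly locally testable languages the factor $\eu$ disappears.
Thus counting factors up to a threshold does not affect the leading term, and all three classes fall below the value $n!$ for $\mathcal R$-trivial languages by a factor of order $n/\ln n$.
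The results are asymptotic, with relative error $O(\ln\ln n/\ln n)$.
We have not determined the exact maxima for individual $n$, or the size of the alphabet needed to approach them.

\end{document}
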